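# Bulk locality implies edge locality for interacting lattice fermions at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the Gibbs state of a two-dimensional lattice fermion system with finite-range interactions is insensitive to boundary conditions in the bulk, then it is also insensitive to them along an edge, however strong the interactions at the edge are. This is a version, for non-commuting Hamiltonians and with a stretched exponential rate, of the theorem of Martinelli, Olivieri and Schonmann that weak mixing implies strong mixing in the plane. No small parameter and no translation invariance are needed. As a consequence, the equality of magnetization and edge current, their independence of the edge, and their differentiability in the chemical potential all follow from one hypothesis on the bulk at one point of the phase diagram.

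## 1 Introduction

We show that in two dimensions a Gibbs state that is local in the bulk is automatically local at the edge. The assumptions are bounded finite-range interactions and weak mixing of the bulk. The edge terms may be arbitrarily large, and the temperature is any positive number.

The question comes from bulk-edge correspondence. Lampart, Moscolari, Teufel and Wessel [15] proved that the magnetization of interacting fermions equals their edge current, extending the non-interacting result [7]. To obtain the thermodynamic limit and its independence of the edge, they assume *local indistinguishability everywhere*. This hypothesis includes observables at the edge and has to be checked again for each edge. It is known at temperatures that are high compared with all couplings, those at the edge included [14], and edge states were expected in [15] to worsen the decay. A bulk-edge correspondence should derive this behaviour from the bulk, and we do so here.

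To be more precise, let $\delta(X,Y)$ be the largest change of the state on $X$ that can be caused by altering the Hamiltonian outside $Y\supset X$. Let $X^{+\ell}$ be the $\ell$-neighbourhood of $X$. The bulk is *weakly mixing* if $\delta(X,X^{+\ell})$ decays rapidly in $\ell$, with a prefactor polynomial in $|X|$. Now change the interaction arbitrarily along finitely many lines. This covers half-planes, boxes, corners and rough edges. Theorem I states that the modified system satisfies
$$
\delta(X,X^{+\ell})\le C\,|X|\,e^{-\ell^{1/8}}
$$
for all $X$, including sets that touch the edge. In particular the edge has no phase transition of its own. Theorem II shows that weak mixing is an open condition and holds for free fermions at all temperatures. Theorem III draws the consequences for the magnetization.

The classical proof conditions on the configuration along a curve that runs from edge to edge. For non-commuting Hamiltonians there is no such conditioning, and we replace it by two statements.

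1. The coefficient $\delta$ is approximately submultiplicative (Proposition 7). The reason is that the positive and negative parts of a difference of Gibbs states are again approximately Gibbs states with boundary conditions.
2. The free energy of a cut of length $r$ across the edge depends on the boundary conditions only by $O(\sqrt{\log r})$ (Lemma 11). Influence is therefore blocked with probability $r^{-o(1)}$ in each of a power of $r$ nested annuli.

Both rest on gluing states by recovery maps. For this we need a bound on conditional mutual information with a polynomial prefactor, which we prove as a tool in Section 3.2.

We close with the literature. The classical theorem is due to Martinelli, Olivieri and Schonmann [16]; see [1, 18] for extensions and [8] for finite-size criteria. Kastoryano and Brandão [11] conjectured a related equivalence, formulated through clustering, for commuting Hamiltonians in two dimensions. Relations between clustering and local indistinguishability are established in [3, 4, 5], and we borrow from [4, 5] the removal of couplings along a cut. Dobrushin–Shlosman conditions for quantum Gibbs samplers are verified in [20] for chains and in perturbative regimes. Markov estimates are available at all temperatures in local form [6, 24], and with polynomial prefactors at high temperature or under rapid mixing [13, 19]. Our recovery maps and the interpolation argument for them come from [9, 10, 22]. Their combination with the Gibbs variational principle is in the spirit of [12]. The differential inequality in Section 3.2 imitates the use of Russo's formula in percolation.

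## 2 Mathematical framework and main results

### 2.1 The Hamiltonian

We equip $\mathbb Z^2$ with the maximum metric and put $X^{+\ell}=\{y:\operatorname{dist}(y,X)\le\ell\}$ and $Q_x(r)=\{x\}^{+r}$. For finite $X$, let $\mathcal A_X$ be the algebra generated by the fermion operators $a_{x,j}$, $x\in X$, $1\le j\le s$. All operators below lie in some $\mathcal A_X$.

Let $\tau$ be the tracial state and $E_X$ the $\tau$-preserving conditional expectation onto $\mathcal A_X$. We identify a functional with its density, $\varphi(O)=\tau(\varphi O)$, and write
$$
\varphi_X=E_X\varphi,\qquad \|\varphi\|_1=\tau|\varphi|,\qquad \|\varphi\|_X=\|\varphi_X\|_1 .
$$

An *interaction* assigns to each finite $Z$ an even self-adjoint $\Psi(Z)\in\mathcal A_Z$ with $\|\Psi(Z)\|\le J$, and $\Psi(Z)=0$ if $\operatorname{diam}Z>R$. Here $R\ge1$ and $J$ are arbitrary. The inverse temperature and the chemical potential are absorbed into $\Psi$. We write
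$$
H_X=\sum_{Z\cap X\neq\emptyset}\Psi(Z).
$$

The application concerns the magnetic Hamiltonians of [15] on $\Lambda_L=([-L,L]\times[0,2L])\cap\mathbb Z^2$,
$$
H_L(b)=\sum_{x,y\in\Lambda_L}e^{\frac i2 b(x_2+y_2)(x_1-y_1)}\,a_x^*\,T(x,y)\,a_y+\sum_{Z\subset\Lambda_L}\Phi(Z).
$$
Here $T=T^{\rm bulk}+T^{\rm edge}$ and $\Phi=\Phi^{\rm bulk}+\Phi^{\rm edge}$ are bounded and of finite range. The bulk parts are translation invariant, and the edge parts are supported in $\{0\le x_2<D\}$. Each $\Phi(Z)$ commutes with all on-site number operators. We denote by $\Psi^{\rm bulk}_{\beta,\mu,b}$ the interaction on $\mathbb Z^2$ formed by the bulk terms of $\beta(H(b)-\mu\mathcal N)$.

### 2.2 Weak mixing

**Definition 1.** For finite $Y$, let $\mathcal G_\Psi(Y)$ be the set of states
$$
e^{-H_Y-W}/\tau(e^{-H_Y-W}),
$$
where $W$ is any even self-adjoint operator with finite support disjoint from $Y$. For $X\subset Y$ put
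$$
\delta_\Psi(X,Y)=\tfrac12\sup\{\|\omega-\omega'\|_X:\ \omega,\omega'\in\mathcal G_\Psi(Y)\}.
$$
We call $\Psi$ *weakly mixing* if there are $k$ and constants $C_N$ such that
$$
\delta_\Psi(X,X^{+\ell})\le C_N\,|X|^k\,\ell^{-N}
$$
for all finite $X$ and all $\ell,N\ge1$.

Note that $\mathcal G_\Psi(Y)\subset\mathcal G_\Psi(X)$ for $X\subset Y$.

Weak mixing is local indistinguishability in the bulk, required uniformly over boundary conditions. If $\Psi$ is diagonal in the occupation numbers, it follows from classical weak mixing in the sense of [16]. Indeed, the occupation numbers in $Y$ then commute with $H_Y+W$, and one can condition on those in the outermost layer of $Y$ of width $R$.

**Definition 2.** We say that $\Psi$ *differs from $\Psi^0$ along $n$ lines* if every $Z$ with $\Psi(Z)\ne\Psi^0(Z)$ has distance at most $R$ from one of $n$ fixed horizontal or vertical lattice lines.

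Deleting all terms that cross a line is such a modification, so physical boundaries are included.

### 2.3 Main results

**Theorem I.** *Let $\Psi^0$ be weakly mixing and let $\Psi$ differ from $\Psi^0$ along $n$ lines. Then for all finite $X\subset\mathbb Z^2$ and all $\ell\geq1$,*
$$
\delta_\Psi(X,X^{+\ell})\le C\,|X|\,e^{-\ell^{1/8}}. \tag{1}
$$
*The constant $C$ depends only on $R,s,J,n$ and the mixing constants of $\Psi^0$.*

The bulk may be strongly interacting, and $J$ may be much larger than the bulk couplings. By (1), Gibbs states on a half-plane converge to a limit that does not depend on the distant boundary conditions. The dimension is essential: in $\mathbb Z^3$, take $\Psi^0=0$ and put a low-temperature Ising model on a plane.

**Theorem II.** *(a) If $\Psi^0$ is weakly mixing, there is $\varepsilon>0$ such that all interactions $\Psi$ of range $R$ with $\sup_Z\|\Psi(Z)-\Psi^0(Z)\|\le\varepsilon$ satisfy (1) with a common constant.*

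*(b) Every interaction with terms of the form $\sum a_x^*\,t(x,y)\,a_y$ is weakly mixing. For these, $\varepsilon$ depends only on $R,s,J$.*

Thus the hypothesis of Theorem I holds at high bulk temperature and for weak bulk interactions at any temperature. By [21], it also holds for the nearest-neighbour attractive lattice gas with small hopping at any point off the coexistence line.

For the last theorem we use the notation of [15]. The pressure is $p_L=-(\beta|\Lambda_L|)^{-1}\ln\operatorname{tr}e^{-\beta(H_L-\mu\mathcal N)}$, with limit $p$, and the magnetization is $m_L=\partial_bp_L$. The edge current $I^{\rm edge}$ is the total bond current, in the thermodynamic limit, through a vertical half-line starting at the lower edge. We orient the edge so that the identity of [15] reads $m=I^{\rm edge}$. For $\Lambda'\subset\Lambda_L$, let $\rho_{\Lambda'}$ be the Gibbs state of the terms contained in $\Lambda'$.

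**Theorem III.** *Let $\Psi^{\rm bulk}_{\beta_0,\mu_0,b_0}$ be weakly mixing. There is a neighbourhood of $(\beta_0,\mu_0,b_0)$ on which the following holds for every choice of the edge terms.*

*(a) Local indistinguishability holds everywhere. That is, for all $L$, all $X\subset\Lambda'\subset\Lambda_L$ and all $O\in\mathcal A_X$,*
$$
|\rho_{\Lambda_L}(O)-\rho_{\Lambda'}(O)|\le C\,\|O\|\,|X|\,\exp\bigl(-\operatorname{dist}(X,\Lambda_L\setminus\Lambda')^{1/9}\bigr),
$$
*with $C$ independent of $L$ and of $(\beta,\mu,b)$.*

*(b) The limit $m=\lim_L m_L$ and the edge current exist and do not depend on the edge terms. They are differentiable in $\mu$, and*
$$
m=\partial_bp=I^{\rm edge},\qquad \partial_\mu m=\partial_\mu I^{\rm edge}.
$$
*The current at distance more than $d$ from the edge is $O(e^{-d^{1/10}})$.*

For example, (a) and (b) hold for the Hofstadter–Hubbard model at every $\beta,\mu,b$ when the bulk coupling is below some $U_0(\beta,\mu)>0$. The edge terms are unrestricted.

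**Remark.** The classical theorem gives exponential decay from an exponential hypothesis. Our proof gives only a stretched exponential, and we have not optimized the exponents. The constants are not uniform as $\beta\to\infty$.

## 3 Proofs

### 3.1 Preliminaries

We write $\lesssim$ for inequality up to a constant that depends only on $R,s,J$. Positive constants $c,c_1,c_2$ have the same dependence and may change from line to line. In each argument, $\Lambda$ is a finite set containing all supports. For disjoint sets we write $AB=A\cup B$, and we put $\bar A=\Lambda\setminus A$.

We use the following facts about fermions [2]. One has $E_XE_Y=E_{X\cap Y}$. For disjoint $X,Y$, even elements of $\mathcal A_X$ commute with $\mathcal A_Y$, and $\tau$ factorizes. Moreover $\mathcal A_{XY}\cong\mathcal A_X\otimes M_d$ with $d=2^{s|Y|}$, and $E_X$ is then the normalized partial trace.

For positive $\eta,\sigma$, not necessarily normalized, let
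$$
S(\eta)=-\tau(\eta\log\eta),\qquad D(\eta\|\sigma)=\tau\bigl(\eta(\log\eta-\log\sigma)\bigr),
$$
$$
S(A|B)_\eta=S(\eta_{AB})-S(\eta_B)=-D(\eta_{AB}\|\eta_B),\qquad I(A{:}C|B)=S(A|B)-S(A|BC).
$$
The relative entropy $D$ decreases under channels. The conditional entropy is homogeneous and concave in $\eta$, decreases as $B$ grows, and is $O(|A|)$ for states. By the Alicki–Fannes–Winter inequality [23], for $\tau(\eta),\tau(\eta')\le2$,
$$
|S(A|B)_\eta-S(A|B)_{\eta'}|\lesssim|A|\,\|\eta-\eta'\|_1^{1/2}, \tag{2}
$$
and the same bound holds for $S(\eta_A)$. The free energy is
$$
F(K)=-\log\tau(e^{-K})=\min_\sigma\,[\sigma(K)-S(\sigma)], \tag{3}
$$
where the minimum is over states and is attained at the Gibbs state.

Let $K=H_Y+W$ be as in Definition 1, and let $\alpha_t(O)=e^{itK}Oe^{-itK}$. Suppose $O\in\mathcal A_Z$ with $\operatorname{diam}Z\le2R$ and $Z^{+r}\subset Y$. By the Lieb–Robinson bound [17] and Duhamel's formula,
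$$
\|\alpha_t(O)-\alpha_t^{Z^{+r}}(O)\|\lesssim\|O\|\,e^{c_1|t|-c_2r}, \tag{4}
$$
where $\alpha^{Z^{+r}}$ is generated by the terms inside $Z^{+r}$. The operator $W$ does not enter this bound.

Finally, $d\nu(t)=\pi^{-1/2}e^{-t^2}dt$.

### 3.2 Recovery maps and a Markov estimate

Fix a faithful even state $\rho\in\mathcal A_\Lambda$ and a nonempty $A\subset\Lambda$. For $X\subset\bar A$, $z=\frac12+it$ and $y\in\mathcal A_{\bar A}$, put
$$
v_X=\rho_{AX}^{z}\rho_X^{-z},\qquad L_X=\log\rho_{AX}-\log\rho_X,\qquad \mathcal R_X(y)=\int v_X\,y\,v_X^*\,d\nu(t).
$$
Since $E_{\bar A}(v_X^*v_X)=1$, the map $\mathcal R_X$ is a channel; we say that it *recovers $A$ from $X$*. It sends $\rho_X$ to $\rho_{AX}$ and does not change expectations outside $AX$. For $X\subset B\subset\bar A$ it satisfies $E_{AB}\mathcal R_X=\mathcal R_XE_B$.

Fix $B\subset\bar A$. For $X\subset B$ and positive invertible even $\eta$, define
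$$
\gamma_X(\eta)=-S(A|B)_\eta-\eta(L_X).
$$

**Lemma 3.** *We have $\gamma_X(\eta)\ge0$, and for $X,X'\subset B$,*
$$
\Bigl|\int\tau\bigl(\eta_{\bar A}(1-v_{X'}^*v_X)\bigr)\,d\nu\Bigr|\lesssim\gamma_X(\eta)+\gamma_{X'}(\eta).
$$

*Proof.* By homogeneity let $\tau(\eta)=1$. The entire function
$$
G(z)=1-\tau\bigl(\eta_B^{z}\,\eta_{AB}^{1-z}\,\rho_{AX}^z\,\rho_X^{-z}\bigr)
$$
is bounded on vertical strips and has $G(0)=0$, $G'(0)=\gamma_X(\eta)$.

On $\operatorname{Re}z=0$, the number $1-G$ is the expectation of a unitary in $\eta$. On $\operatorname{Re}z=\frac12$, it is the inner product in $L^2(\tau)$ of the unit vectors
$$
\phi=\eta_{AB}^z\eta_B^{-z}\eta_B^{1/2},\qquad \psi=v_X\eta_B^{1/2}.
$$
Hence $\operatorname{Re}G\ge0$ on the strip $0\le\operatorname{Re}z\le\frac12$, and in particular $\gamma_X(\eta)\geq0$.

The map $w=\tan\pi z$ sends the strip onto the right half-plane. Unless $G\equiv0$, Julia's lemma gives $\operatorname{Re}(1/G)\ge(\pi/\gamma_X(\eta))\operatorname{Re}(1/w)$. Therefore
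$$
|G(\tfrac14+it)|\le\pi^{-1}\gamma_X(\eta)\cosh2\pi t .
$$
Shifting the contour in $\int e^{(z-1/2)^2}G(z)\,dz$ from $\operatorname{Re}z=\frac12$ to $\operatorname{Re}z=\frac14$ gives
$$
\Bigl|\int(1-\langle\phi,\psi\rangle)\,d\nu\Bigr|\lesssim\gamma_X(\eta).
$$
Taking real parts gives $\int\|\phi-\psi\|_2^2\,d\nu\lesssim\gamma_X(\eta)$.

The same holds for $\psi'=v_{X'}\eta_B^{1/2}$. The claim follows from $\langle\psi',\psi\rangle=\tau(\eta_{\bar A}v_{X'}^*v_X)$ and
$$
\langle\psi',\psi\rangle-1=(\langle\psi',\phi\rangle-1)+(\langle\phi,\psi\rangle-1)+\langle\psi'-\phi,\psi-\phi\rangle. \qquad\square
$$

For $\eta=\rho$ we have $\gamma_B=0$ and $\gamma_X=I(A{:}B\setminus X|X)$. Lemma 3 thus gives
$$
\int\|(v_B-v_X)\rho_{\bar A}^{1/2}\|_2^2\,d\nu\lesssim I(A{:}B\setminus X|X), \tag{5}
$$
and hence a bound of Fawzi–Renner type,
$$
\|\mathcal R_X(\rho_B)-\rho_{AB}\|_1\lesssim I(A{:}B\setminus X|X)^{1/2}. \tag{6}
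$$

The next lemma says that recovery disturbs an analytic local observable only linearly in the conditional mutual information. A square root, as in (6), would not suffice below.

**Lemma 4.** *Let $\sigma=\mathcal R_B(\rho_{\bar A})$, let $Y\subset\bar A$, and let $g$ be even and self-adjoint. Suppose that both $x=g$ and $x=\rho g\rho^{-1}$ satisfy $\|x\|\le\frac12$ and $\|x-E_Yx\|\le\varepsilon\le1$. Then*
$$
|\sigma(g)-\rho(g)|\lesssim I(A{:}Y|B\setminus Y)+|A|\sqrt\varepsilon .
$$

*Proof.* Put $X=B\setminus Y$, $I=I(A{:}Y|X)$, $h=E_Yg$, $w=v_B-v_X$ and $T=E_{\bar A}(v_B^*v_X)$. Then $\|T\|\le1$. Since $v_X$ commutes with $h$,
$$
\sigma(h)-\rho(h)=\int\tau(w\rho_{\bar A}w^*h)\,d\nu+2\operatorname{Re}\int\tau\bigl((T-1)h\rho\bigr)\,d\nu .
$$
The first term is $O(I)$ by (5). In the second we replace $h$ by $g$ at cost $O(\varepsilon)$.

Write $g\rho=\rho^{1/2}(a_1+ia_2)\rho^{1/2}$ with $a_1,a_2$ self-adjoint, and let $a$ be either of them. The operator $\tilde a=\rho^{1/2}a\rho^{-1/2}$ equals $(g+\rho g\rho^{-1})/2$ or $(g-\rho g\rho^{-1})/2i$. So $\|\tilde a\|\le\frac12$ and $\|\tilde a-E_Y\tilde a\|\le\varepsilon$. Define
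$$
\eta_\pm=\tfrac12\rho^{1/2}(1\pm a)\rho^{1/2}=M_\pm\rho M_\pm^*,\qquad M_\pm=\bigl(\tfrac12(1\pm\tilde a)\bigr)^{1/2},
$$
where the root is given by its power series. Then $\eta_+-\eta_-=\rho^{1/2}a\rho^{1/2}$ and $\eta_++\eta_-=\rho$.

By Lemma 3 it suffices to bound $\gamma_B(\eta_\pm)$ and $\gamma_X(\eta_\pm)$. Since $\rho(L_B-L_X)\ge0$,
$$
\gamma_B(\eta_+)+\gamma_B(\eta_-)\le\gamma_X(\eta_+)+\gamma_X(\eta_-).
$$
So only $\gamma_X(\eta)$ remains, where $\eta=M\rho M^*$ is one of $\eta_\pm$.

Replacing $\tilde a$ by $E_Y\tilde a$ in $M$ gives an invertible even $M_1\in\mathcal A_Y$ with $\|M_1\|<1$ and $\|M-M_1\|\lesssim\varepsilon$. Put $M_2=(1-M_1^*M_1)^{1/2}$ and $\eta_j=M_j\rho M_j^*$. Strong subadditivity and monotonicity of $D$ under the instrument $(M_1,M_2)$ give
$$
-\sum_jS(A|B)_{\eta_j}\le-\sum_jS(A|XY)_{\eta_j}\le-S(A|XY)_\rho .
$$
As the $M_j$ commute with $L_X$, we also have $\sum_j\eta_j(L_X)=-S(A|X)_\rho$. Hence $\gamma_X(\eta_1)\le\gamma_X(\eta_1)+\gamma_X(\eta_2)\le I$.

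It remains to compare $\eta$ with $\eta_1$. The entropies differ by $O(|A|\sqrt\varepsilon)$, by (2). Using $\eta\le\rho$ and $[M_1,L_X]=0$,
$$
|\eta(L_X)-\eta_1(L_X)|\le\|M-M_1\|\bigl(\|L_XM\rho^{1/2}\|_2+\|L_XM_1\rho^{1/2}\|_2\bigr)\lesssim\varepsilon\,\rho(L_X^2)^{1/2}.
$$
Consider the operator $\Delta:y\mapsto\rho_Xy\rho_{AX}^{-1}$ on $L^2(\tau)$. In the vector $\rho_{AX}^{1/2}$ it has $\langle\Delta\rangle=1$. It also has $\langle\Delta^{-1}\rangle\le4^{s|A|}$, because $\rho_{AX}\le4^{s|A|}\rho_X$. Therefore $\rho(L_X^2)=\langle(\log\Delta)^2\rangle\lesssim|A|^2$. This gives $\gamma_X(\eta)\lesssim I+|A|\sqrt\varepsilon$. $\square$

**Proposition 5.** *For every interaction $\Psi$ and every $\rho\in\mathcal G_\Psi(A^{+\ell})$,*
$$
I\bigl(A:\Lambda\setminus A^{+\ell}\,\big|\,A^{+\ell}\setminus A\bigr)_\rho\lesssim|A|^2e^{-c\ell^{1/6}}.
$$

*Proof.* We may assume that $\ell$ is large. Put $r=\lfloor\ell^{1/6}\rfloor$, and let $K$ be the Hamiltonian of $\rho$. In this proof, $\epsilon$ denotes quantities that are $O(|A|^2e^{-cr})$.

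*Step 1: a variational bound.* Let $\bar A=BC$ be any partition, and let $\sigma=\mathcal R_B(\rho_{\bar A})$. Then $\sigma_{AB}=\rho_{AB}$ and $\sigma_C=\rho_C$. Monotonicity gives $D(\sigma\|\sigma_{AB})\le D(\rho_{\bar A}\|\rho_B)$, which says that $S(\sigma)\ge S(\rho)+I(A{:}C|B)$. By (3),
$$
I(A{:}C|B)\le\sigma(K)-\rho(K). \tag{7}
$$

*Step 2: smoothing the Hamiltonian.* Let $\ell'=\lfloor5\ell/6\rfloor$ and $K'=K-H_{A^{+\ell'}}$. For $Z$ meeting $A^{+\ell'}$, put $g_Z=\int\alpha_t(\Psi(Z))\,d\nu$. Since $K$ is invariant under $\alpha_t$,
$$
K=\sum_Zg_Z+\int\alpha_t(K')\,d\nu .
$$
The derivative of $\alpha_t(K')$ is $i\alpha_t([H_{A^{+\ell'}},K'])$. This commutator is a sum of $O(|A^{+\ell}|)$ bounded local terms near the boundary of $A^{+\ell'}$. By (4), the last integral is therefore within $\epsilon$ of an operator supported outside $A^{+\lfloor3\ell/4\rfloor}$.

Next, $\rho g_Z\rho^{-1}=\pi^{-1/2}\int e^{-(t-i)^2}\alpha_t(\Psi(Z))\,dt$. So by (4), a fixed multiple of $g_Z$ satisfies the norm conditions of Lemma 4 with $Y=Z^{+r}$ and $\varepsilon\lesssim e^{-cr}$.

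Now suppose that
$$
A^{+\lfloor\ell/4\rfloor}\subset AB\subset A^{+\lfloor3\ell/4\rfloor}. \tag{8}
$$
The terms with $Z^{+r}\subset AB$ or $Z^{+r}\subset C$ contribute only $\epsilon$ to (7). Call $Z$ *mixed* if $Z^{+r}$ meets both $B$ and $C$. For mixed $Z$ we have $Z^{+r}\subset A^{+\ell}\setminus A$, and Lemma 4 gives
$$
I(A{:}C|B)\lesssim\sum_{Z\ \rm mixed}\bigl[S(A|B\setminus Z^{+r})-S(A|B\cup Z^{+r})\bigr]+\epsilon . \tag{9}
$$

*Step 3: a random boundary.* Let $\chi_y$, $y\in r^2\mathbb Z^2$, be the partition of unity by bilinear tent functions. For the nodes $y$ within distance $2r^2$ of $A^{+\ell}$, let $\xi_y$ be independent with density $\frac12e^{-|\xi|}$. Put
$$
f(x)=\frac{\operatorname{dist}(x,A)}r+\sum_y\xi_y\chi_y(x),\qquad B=\{x\in A^{+\ell}\setminus A:\ f(x)\le\theta\}.
$$
The function $u(\xi,\theta)=S(A|B)$ is non-decreasing in each $\xi_y$. Increasing $\theta$ has the same effect as lowering all $\xi_y$ by the same amount. Hence $U(\theta)=\mathbb E\,I(A{:}C|B)$ is differentiable, and
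$$
-U'(\theta)=\sum_yD_y,\qquad D_y=\partial_h\,\mathbb E\,u(\xi+he_y,\theta)\big|_{h=0}\ge0 .
$$

Let $\theta\in[\ell/3r,\,2\ell/3r]$. Outside an event of probability $O(|A^{+\ell}|e^{-r})$, all $|\xi_y|\le r$. In that case (8) holds and $f$ is Lipschitz with constant $5/r$. So $|f-\theta|\le15$ on $Z^{+r}$ for every mixed $Z$.

Let $\mathcal Y$ be the set of nodes whose tents meet $Z^{+r}$; it has at most nine elements. Raising these $\xi_y$ by $16$ removes $Z^{+r}$ from $B$, and lowering them by $16$ adds it. The summand in (9) is therefore at most
$$
u(\xi+16\cdot 1_{\mathcal Y},\theta)-u(\xi-16\cdot1_{\mathcal Y},\theta).
$$

For a bounded non-decreasing function $u$ of one such variable,
$$
\mathbb E[u(\xi+16)-u(\xi-16)]\le32e^{16}\int\tfrac12e^{-|w|}\,du(w),
$$
and the integral is the derivative of $\mathbb Eu(\xi+h)$ at $h=0$. We telescope over $\mathcal Y$. Shifting the other eight variables changes the joint density by a bounded factor. So the expectation of the summand is $O(\sum_{y\in\mathcal Y}D_y)$.

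Each node is used by $O(r^4)$ terms $Z$. On the exceptional event we use $I(A{:}C|B)\lesssim|A|$. Averaging (9) gives
$$
U\le-c_1r^4\,U'+\epsilon .
$$
Since $U\lesssim|A|$ and $\ell/r^5\ge r$, integration yields $U(2\ell/3r)\le\epsilon$. Finally, $B\subset A^{+\ell}\setminus A$ always holds, so the quantity in the statement is at most $U$. $\square$

### 3.3 Gluing and submultiplicativity

We call a quantity *negligible* if it is bounded by $c_1|A|^{c_1}\exp(-c_2\ell^{1/6})$, and we denote such quantities by $\epsilon$. They remain negligible after taking square roots or multiplying by powers of $|A^{+3\ell}|$. We write $\approx$ for equality up to $\epsilon$, in trace norm for densities.

In this section $\ell\ge R$, $B=A^{+2\ell}\setminus A$ and $C=\Lambda\setminus A^{+2\ell}$. For even self-adjoint $H'\in\mathcal A_{A^{+\ell}}$, put
$$
\mathcal F_{H'}(\eta)=\eta(H')-S(A|B)_\eta .
$$
This functional is homogeneous and subadditive. For $\rho\in\mathcal G_\Psi(A^{+2\ell})$ with Hamiltonian $H_A+K$, put $F_{\rm out}(\rho)=\rho(K)-S(\rho_{\bar A})$. Since $S(A|\bar A)\le S(A|B)$,
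$$
F(H_A+K)\ge F_{\rm out}(\rho)+\mathcal F_{H_A}(\rho). \tag{10}
$$

**Lemma 6 (Gluing).** *Let $\rho$ and $K$ be as above, and let $\|H'\|\lesssim|A|$. For every even state $\eta\in\mathcal A_{AB}$,*
$$
F(H'+K)\le F_{\rm out}(\rho)+\mathcal F_{H'}(\eta)+c_1|A|\,\|\eta-\rho\|_B^{1/4}+\epsilon .
$$

*Proof.* By Uhlmann's theorem, followed by averaging over parity, there is an even state on $AB$ with marginal $\rho_B$ within $2\|\eta-\rho\|_B^{1/2}$ of $\eta$. By (2) we may therefore assume $\eta_B=\rho_B$.

Let $B_1=A^{+\ell}\setminus A$ and $B_2=B\setminus B_1$. Let $\mathcal R$ be the channel of $\rho$ that recovers $C$ from $B_2$, and put $\sigma=\mathcal R(\eta)$. Then
$$
\sigma_{AB_1}=\eta_{AB_1},\qquad\sigma_{B_2C}=\rho_{B_2C},\qquad\sigma_{\bar A}=\mathcal R(\rho_B)\approx\rho_{\bar A}.
$$
The last relation follows from (6) and Proposition 5, since $I(C{:}B_1|B_2)\le I(AB_1{:}C|B_2)$.

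The operator $K$ consists of $O(|B_1|)$ bounded terms and an operator supported in $B_2C$. Hence $\sigma(K)\approx\rho(K)$. Applying (2) to $S(B_1|B_2C)$ gives $S(\sigma_{\bar A})\approx S(\rho_{\bar A})$. Monotonicity of $D$ under $\mathcal R$ gives $S(A|\bar A)_\sigma\ge S(A|B)_\eta$. Insert $\sigma$ into (3). $\square$

**Proposition 7.** *For every interaction $\Psi$, and for $X\subset A$ and $A^{+3\ell}\subset Y$,*
$$
\delta_\Psi(X,Y)\le\delta_\Psi(X,A)\,\delta_\Psi(A^{+3\ell},Y)+\epsilon .
$$

*Proof.* Let $\omega,\omega'\in\mathcal G_\Psi(Y)$. Let $e$ be the occupation number of one orbital far from all supports. Then $\rho=e\omega+(1-e)\omega'$ belongs to $\mathcal G_\Psi(Y)$. With $P=2e-1$, put
$$
\varphi=E_{A^{+3\ell}}(P\rho)=\tfrac12(\omega-\omega')_{A^{+3\ell}} .
$$
Let $\mathcal R$ recover $A$ from $B$ for $\rho$. By (6) and Proposition 5, for even $m\in\mathcal A_C$ with $\|m\|\le2$,
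$$
\psi=E_{AB}(m\rho)\quad\text{satisfies}\quad\mathcal R(\psi_B)\approx\psi . \tag{11}
$$

*Step 1: decomposition of $\varphi$.* Let $B'=A^{+3\ell}\setminus A^{+2\ell}$. The analogue of (11) for recovering $AB$ from $B'$, with $m=P$, shows that $\|\varphi\|_1\le2q+\epsilon$, where
$$
2q=\|\varphi\|_{B'}\le\delta_\Psi(A^{+3\ell},Y).
$$
Let $\Pi\in\mathcal A_{B'}$ be the support projection of the positive part of $\varphi_{B'}$; it is even. Define
$$
\varphi_+=E_{AB}(\Pi P\rho),\qquad\varphi_-=-E_{AB}((1-\Pi)P\rho).
$$
These are self-adjoint, each has trace $q$, and $\varphi_{AB}=\varphi_+-\varphi_-$. Testing $\varphi$ with $\Pi O_+-(1-\Pi)O_-$ for contractions $O_\pm\in\mathcal A_{AB}$ gives
$$
\|\varphi_+\|_1+\|\varphi_-\|_1\le\|\varphi\|_1\le2q+\epsilon .
$$
So the negative parts of $\varphi_\pm$ are negligible.

*Step 2: $\varphi_\pm$ are close to multiples of Gibbs states.* We treat $\varphi_+$; the argument for $\varphi_-$ is the same. Let $\psi_1$ be the positive part of $\varphi_+$, and let
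$$
\psi_2=\rho_{AB}-\varphi_+=E_{AB}((1-\Pi P)\rho)\ge0 .
$$
Then $\psi=\psi_1+\psi_2\approx\rho_{AB}$, and $\mathcal R(\psi_{j,B})\approx\psi_j$ by (11). Monotonicity under $\mathcal R$ and continuity of the entropy on $AB$ give
$$
S(\psi)-\sum_jS(\psi_j)\le\sum_jD(\psi_{j,B}\|\psi_B)+\epsilon=S(\psi_B)-\sum_jS(\psi_{j,B})+\epsilon .
$$
With $\mathcal F=\mathcal F_{H_A}$, this yields
$$
\mathcal F(\psi_1)+\mathcal F(\psi_2)\le\mathcal F(\rho)+\epsilon .
$$

Let $\eta_j$ minimize $\mathcal F$ among even positive elements of $\mathcal A_{AB}$ with marginal $\psi_{j,B}$ on $B$. Apply Lemma 6 with $H'=H_A$ to the normalization of $\eta_1+\eta_2$, and combine it with (10). This gives
$$
\mathcal F(\rho)\le\mathcal F(\eta_1)+\mathcal F(\eta_2)+\epsilon .
$$
Together, the two inequalities imply $0\le\mathcal F(\psi_1)-\mathcal F(\eta_1)\le\epsilon$.

Let $q_1=\tau(\psi_1)\approx q$. If $q_1=0$ there is nothing to prove. Otherwise, (3) and the minimax theorem give
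$$
\mathcal F(\psi_1)-\mathcal F(\eta_1)=q_1\inf_VD(\psi_1/q_1\,\|\,\omega_V).
$$
Here $V$ ranges over the even self-adjoint elements of $\mathcal A_B$, and $\omega_V\in\mathcal G_\Psi(A)$ is the Gibbs state of $H_A+V$. By Pinsker's inequality, $\varphi_+\approx q\,\omega_+$ for some $\omega_+\in\mathcal G_\Psi(A)$. Likewise $\varphi_-\approx q\,\omega_-$.

*Step 3: conclusion.* We obtain
$$
\tfrac12\|\omega-\omega'\|_X=\|\varphi\|_X\le q\,\|\omega_+-\omega_-\|_X+\epsilon\le2q\,\delta_\Psi(X,A)+\epsilon . \qquad\square
$$

### 3.4 A finite-size criterion

Tile $\mathbb Z^2$ by square cells of side $r_0\ge4R$. Let $\mathcal C$ be the set of interactions obtained from $\Psi$ by multiplying the terms not contained in a single cell by arbitrary numbers in $[0,1]$. Put
$$
\lambda(r)=\sup_{\Psi'\in\mathcal C}\ \sup_x\ \delta_{\Psi'}\bigl(Q_x(R),Q_x(r)\bigr).
$$

**Lemma 8.** *For $\Psi'\in\mathcal C$, $r\ge r_0$ and finite $X$,*
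$$
\delta_{\Psi'}(X,X^{+5r})\lesssim r\,(|X|\,\lambda(r))^{1/2}.
$$

*Proof.* Let $U$ be the union of the cells that meet $X^{+2r}$. There are $O(|X|r^2)$ terms that meet both $U$ and its complement. Each lies in some $Q_x(R)$ with $Q_x(r)\subset X^{+5r}\setminus X$.

Let $K$ be the Hamiltonian of a state $\omega\in\mathcal G_{\Psi'}(X^{+5r})$. Obtain $K_t$ from $K$ by multiplying these terms by $t\in[0,1]$. For even self-adjoint $V\in\mathcal A_X$, the definition of $\lambda$ gives
$$
\Bigl|\frac d{dt}\bigl[F(K_t+V)-F(K_t)\bigr]\Bigr|\lesssim|X|\,r^2\lambda(r).
$$
At $t=0$, the set $U$ is decoupled, and the bracket does not depend on the boundary condition. So $F(K+V)-F(K)$ varies with the boundary condition by at most $\kappa=c_1|X|r^2\lambda(r)$.

Take $V=-\theta O$ with $\theta>0$ and $\|O\|\le1$. The Duhamel variance of $O$ is at most $1$, so
$$
\theta\,\omega(O)\le F(K)-F(K-\theta O)\le\theta\,\omega(O)+\theta^2/2 .
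$$
Hence $\omega(O)-\omega'(O)\le\theta/2+\kappa/\theta$ for any two such states. Optimize over $\theta$. Even $O$ suffice because the states are even. $\square$

**Proposition 9.** *There is $r_*=r_*(R,s,J)$ with the following property. If $\lambda(r_0)\le r_0^{-6}$ for some cell size $r_0\ge r_*$, then $\Psi$ satisfies (1), with $C$ depending only on $R,s,J,r_0$.*

*Proof.* Apply Proposition 7 with $X=Q_x(R)$, $A=Q_x(r)$, $\ell=r$ and $Y=Q_x(9r)$. Bound the factor $\delta(Q_x(4r),Y)$ by Lemma 8. For $r\ge r_0$ this gives
$$
\lambda(9r)\lesssim r^2\lambda(r)^{3/2}+e^{-cr^{1/6}}.
$$
Put $r_j=9^jr_0$ and $y_j=r_j^5\lambda(r_j)$. If $r_*$ is large, then $y_0\le e^{-1}$ and
$$
y_{j+1}\le\tfrac12y_j^{3/2}+\tfrac12\exp(-r_j^{1/7}).
$$
Since $9^{1/7}<3/2$, induction gives $y_j\le\exp(-9^{j/7})$. Now apply Lemma 8 with $5r_j\le\ell<45r_j$. For $\ell<5r_0$, the bound (1) is trivial. $\square$

### 3.5 Proof of Theorem I

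In this section $\Psi^0$ is weakly mixing. Constants may also depend on its mixing constants and on $n$.

#### 3.5.1 Screening of a cut in the bulk

**Lemma 10.** *Let $\Gamma$ be the sum of some of the terms of $\Psi^0$ contained in a finite set $X$. Let $K,K'$ be the Hamiltonians of two states in $\mathcal G_{\Psi^0}(X^{+h})$. Then, for all $N$,*
$$
\bigl|[F(K-\Gamma)-F(K)]-[F(K'-\Gamma)-F(K')]\bigr|\le C'_N\,|X^{+h}|^{c_1}h^{-N},
$$
*with $c_1$ independent of $N$.*

*Proof.* For bounded $h$ the claim is trivial. Otherwise put $\ell=\lfloor h/4\rfloor$, $A=X^{+\ell}$ and $B=A^{+2\ell}\setminus A$. Let $\rho^1,\rho^2$ be the Gibbs states of $K-\Gamma$ and $K'$.

We have $B^{+\ell}\subset X^{+h}\setminus X$, so both states lie in $\mathcal G_{\Psi^0}(B^{+\ell})$. Weak mixing gives
$$
\|\rho^1-\rho^2\|_B\le2C_N|B|^k\ell^{-N}.
$$

Write the two Hamiltonians as $H^j_A+K_j$, $j=1,2$. Apply Lemma 6 twice: once with $(\rho,H',\eta)=(\rho^2,H_A^1,\rho^1_{AB})$, and once with the indices exchanged. Add the two bounds and use (10). Up to an error of the stated size,
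$$
F(H^1_A+K_2)+F(H^2_A+K_1)\le F(H^1_A+K_1)+F(H^2_A+K_2).
$$
This reads $F(K'-\Gamma)+F(K)\le F(K-\Gamma)+F(K')$. Exchanging $K$ and $K'$ gives the reverse inequality. $\square$

#### 3.5.2 A cut across the edge

**Lemma 11.** *Let $\Psi$ differ from $\Psi^0$ along $n$ lines. Let $r$ be large, $w=\lceil r^{1/4}\rceil$, and $Q=Q_x(a)$ with $a+2w\le r$. Suppose that none of the lines has distance from $x$ in $[a,a+2w]$. Then*
$$
\delta_\Psi(Q,Q^{+2w})\le1-\exp\bigl(-c_1\sqrt{\log r}\bigr).
$$

*Proof.* Consider the Hamiltonians $H_{Q^{+2w}}+V+W$, where $V\in\mathcal A_Q$ and $W$ is supported outside $Q^{+2w}$. Both are even and self-adjoint, and otherwise arbitrary. Denote the free energy by $F(V,W)$.

We decouple $Q^{+w}$ from its complement. Call the sites at distance $a+w$ from $x$ the *contour*. Assign each term that meets both $Q^{+w}$ and its complement to a contour site $y$ with $Z\subset Q_y(2R)$. Mark the four corners of the contour and the contour sites that lie on one of the lines. There are at most $2n+4$ marked sites. The other sites form at most $2n+4$ straight intervals, each of length at most $2r$.

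Let $I$ be an interval of at most $m$ unmarked sites. Suppose that some terms assigned to sites outside $I$ have already been removed, and now remove the terms assigned to $I$. The resulting change of free energy is a function of $(V,W)$. Let $\Delta(m)$ be the supremum of its oscillation over all such situations. Trivially $\Delta(m)\lesssim m$.

Let $m\le2r$ be large and put $m'=\lceil m^{1/5}\rceil$. If $|I|\le2m'$, split $I$ into two intervals of length at most $m'$. Otherwise split it into two end pieces of length $m'$ and a middle piece $I_0$.

In the second case put $X=I_0^{+2R}$ and $h=\lfloor m'/2\rfloor$. The lines and the contour sites outside $I$ have distance more than $m'$ from $I_0$. Also $m'\ll w$. So $X^{+h}$ meets no modified term, no removed term, and neither of the supports of $V$ and $W$.

Lemma 10 therefore applies to the removal of the terms assigned to $I_0$. Since $|X^{+h}|\lesssim m^2$, one sufficiently large $N$ shows that this removal has oscillation at most $1$ once $m\ge m_0$. Removing the end pieces afterwards, we obtain in both cases
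$$
\Delta(m)\le1+2\Delta(\lceil m^{1/5}\rceil),\qquad m\ge m_0 .
$$
Since $2<\sqrt5$, iteration gives $\Delta(2r)\lesssim\sqrt{\log r}$.

After all assigned terms are removed, the free energy is a function of $V$ plus a function of $W$. Consequently, for all $V,W,W'$,
$$
F(0,W)-F(V,W)\le F(0,W')-F(V,W')+\kappa,\qquad\kappa=c_1\sqrt{\log r}. \tag{12}
$$

Let $\omega,\omega'$ be the Gibbs states for $(0,W)$ and $(0,W')$. Let $\Pi\in\mathcal A_Q$ be an even projection, and take $V=-\theta\Pi$ with $\theta=2\kappa+2$. By (3), the left side of (12) is at least $\theta\,\omega(\Pi)$. By the Golden–Thompson inequality, the right side is at most
$$
\log\omega'(e^{\theta\Pi})+\kappa\le e^\theta\omega'(\Pi)+\kappa .
$$
So either $\omega(\Pi)<\frac12$ or $\omega'(\Pi)\ge e^{-\theta}$. In both cases $\omega(\Pi)-\omega'(\Pi)\le1-e^{-\theta}$. The supremum over $\Pi$ is $\frac12\|\omega-\omega'\|_Q$. $\square$

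#### 3.5.3 Conclusion

Let $\Psi$ differ from $\Psi^0$ along $n$ lines, and let $r$ be large. Put
$$
w=\lceil r^{1/4}\rceil,\qquad A_j=Q_x(R+5jw),\qquad M=\lfloor(r-R)/5w\rfloor .
$$
Proposition 7 with $\ell=w$ gives, for $j<M$,
$$
\delta_\Psi(A_0,A_{j+1})\le\delta_\Psi(A_0,A_j)\,\delta_\Psi(A_j^{+3w},A_j^{+5w})+O(e^{-cr^{1/24}}).
$$
Each line violates the hypothesis of Lemma 11, applied to $Q=A_j^{+3w}$, for at most one $j$. For those $j$ we use $\delta\le1$. Since $M$ is of order $r^{3/4}$,
$$
\delta_\Psi(Q_x(R),Q_x(r))\le\bigl(1-e^{-c_1\sqrt{\log r}}\bigr)^{M-n}+O(Me^{-cr^{1/24}})\le r^{-7} \tag{13}
$$
for all $r\ge r_1$. The threshold $r_1$ depends only on the data listed in Theorem I.

Now take cells of side $r_0$ and let $\Psi'\in\mathcal C$. The coefficient $\delta_{\Psi'}(Q_x(R),Q_x(r_0))$ depends only on the terms that meet $Q_x(r_0)$. These differ from those of $\Psi^0$ along at most $n+8$ lines. So (13), with $n+8$ in place of $n$, gives
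$$
\lambda(r_0)\le r_0^{-7} \tag{14}
$$
for all large $r_0$. Proposition 9 proves the theorem. $\square$

### 3.6 Proof of Theorem II

(a) Choose $r_0\ge r_*(R,s,J+1)$ such that (14) holds for $\Psi^0$. Changing a Hamiltonian by $V$ changes its Gibbs state by at most $2\|V\|$ in trace norm. Hence changing each term by at most $\varepsilon$ changes $\lambda(r_0)$ by $O(r_0^2\varepsilon)$, uniformly in the boundary condition. For small $\varepsilon$, Proposition 9 applies.

(b) The class $\mathcal C$ consists of quadratic interactions. It therefore suffices to show that $\delta_\Psi(Q_x(R),Q_x(r))=O(r^{-\infty})$, uniformly over quadratic $\Psi$ with given $R,s,J$.

Let $[-E,E]$ contain the one-particle spectrum. Choose $f$ such that $\hat f(\kappa)=\int f(t)e^{i\kappa t}dt$ is smooth, compactly supported, and equal to $(1+e^{-\kappa})^{-1}$ on $[-E,E]$. Then $f$ is entire and decays rapidly along horizontal lines.

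Let $\omega\in\mathcal G_\Psi(Q_x(r))$, with dynamics $\alpha_t$. Let $a^\#$ be a creation or annihilation operator in $Q_x(R)$, and put $\phi=\int f(t)\alpha_t(a^\#)\,dt$. The KMS condition gives
$$
\omega\bigl((\phi+\alpha_i(\phi))\,O\bigr)=\omega\bigl(\{\alpha_i(\phi),O\}\bigr).
$$
By (4), we may replace $\alpha_t$ by the free dynamics of $\Psi$ in the integrals defining $\phi$ and $\alpha_i(\phi)$, with error $O(r^{-\infty})$. Then $\phi+\alpha_i(\phi)$ becomes $a^\#$. Also $\alpha_i(\phi)$ becomes an operator $\phi'$ that is linear in the fields, has norm $O(1)$, and does not depend on $\omega$.

If $O$ is a monomial of odd degree in $\mathcal A_{Q_x(R)}$, then $\{\phi',O\}$ is a combination of monomials of lower degree in the same algebra. By induction on the degree, $\omega$ is determined on $\mathcal A_{Q_x(R)}$ up to $O(r^{-\infty})$. So (14) holds for some $r_0$ depending only on $R,s,J$. Proposition 9 and the argument in (a) finish the proof. $\square$

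### 3.7 Proof of Theorem III

The bulk interaction depends continuously on $\beta$ and $\mu$. Changing $b_0$ to $b$ is not a uniformly small perturbation. On each square $Q_x(r_0)$, however, it is a perturbation of size $O(r_0|b-b_0|)$ after the gauge transformation generated by $(b-b_0)x_2\sum_yy_1\mathcal N_{\{y\}}$. The coefficient $\delta$ is invariant under such on-site unitaries. The proof of Theorem II(a) therefore shows that $\Psi^{\rm bulk}_{\beta,\mu,b}$ is weakly mixing, with common constants, in a neighbourhood of $(\beta_0,\mu_0,b_0)$.

(a) Define $\Psi$ as follows. Inside $\Lambda_L$, take the terms of $\beta(H_L(b)-\mu\mathcal N)$. Outside $\Lambda_L$, keep the bulk terms. Delete the terms that meet both regions. Then $\Psi$ differs from the bulk interaction along $D+4$ lines, for every $L$.

Let $\ell=\operatorname{dist}(X,\Lambda_L\setminus\Lambda')-R-1$; if $\ell<1$, the claim is trivial. Since $\Lambda_L$ is decoupled from its complement, both $\rho_{\Lambda_L}$ and $\rho_{\Lambda'}$ agree on $\mathcal A_X$ with states in $\mathcal G_\Psi(X^{+\ell})$. Theorem I gives (a).

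(b) We use [15, Theorems I–IV], which give the following. Suppose that
$$
|\rho_{\Lambda_L}(O)-\rho_{\Lambda'}(O)|\le\|O\|\,g(|X|)\,\zeta\bigl(\operatorname{dist}(X,\Lambda_L\setminus\Lambda')\bigr)
$$
holds uniformly for $(\mu,b)$ in an open set, with $\sum_nn^2\zeta(n)<\infty$. Then $m$ and $I^{\rm edge}$ exist, equal $\partial_bp$, and are differentiable in $\mu$. They coincide for any two edges that satisfy this hypothesis. The current beyond depth $d$ is bounded by a constant times $\sum_{n\ge d-R-D}\zeta(n)$.

By (a), the hypothesis holds for every edge, with $g$ linear and $\zeta$ a stretched exponential. The $\ell^1$-metric used in [15] differs from ours by a factor of at most two, which does not affect the conclusion. $\square$
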